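\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\title[Mori fibre spaces and adjunction in char $p$]{Discrepancies on Mori fibre spaces and inversion of adjunction in char $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC: 14E30, 14B05, 14G17}

\begin{document}

\begin{abstract}
We disprove two quantitative predictions of the minimal model program over every algebraically closed field of char $p>0$. McKernan's conjecture on the singularities of the base of a Mori fibre space fails, even when the total space is terminal and the base is klt. Precise inversion of adjunction fails, even for plt pairs with Cartier boundary.
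\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of char $p>0$, with no restriction on $p$.

The log minimal model program for $3$-folds in char $p>5$ was established in \cite{HX,B-flips,BW}, the last of these papers supplying the Mori fibre spaces. Recent preprints treat abundance \cite{OA,BWX} and, for large $p$, boundedness of $3$-folds of Fano type \cite{J}. In characteristic $0$, arguments by induction on the dimension pass either to the base of a Mori fibre space or to a divisor, and one wants to control log discrepancies in both steps. We show that in char $p$ the expected control fails in both steps, even if all the varieties involved are klt.\\

{\textbf{\sffamily{Bases of Mori fibre spaces.}}}
McKernan conjectured that for every $d$ and $\epsilon>0$ there is $\delta>0$ with the following property: if $X\to Z$ is a $\Q$-factorial Mori fibre space, $\dim X=d$ and $X$ is $\epsilon$-lc, then $Z$ is $\delta$-lc. Shokurov proposed a stronger version for pairs (see \cite{B-base}). The toric case, which does not depend on the characteristic, is due to Alexeev and Borisov \cite{AB}. In characteristic $0$ both conjectures are theorems of Birkar \cite{B-beyond}.

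\begin{thm}\label{t-base}
Let $n\ge 1$, and let $r\ge 2$ be prime to $p$. There is a Mori fibre space $f\colon X\to Z$ such that

$(i)$ $X$ and $Z$ are $\Q$-factorial, $\dim X=p+3n-2$ and $\dim Z=p+n-1$,

$(ii)$ $Z$ is affine, klt, and smooth outside one point $o$,

$(iii)$ over $Z\setminus\{o\}$ the morphism $f$ is smooth with closed fibres $\PP^{2n-1}$,

$(iv)$ $X$ is $\min\{1,\frac np\}$-lc, and it is terminal if $n>p$, and

$(v)$ $\mld_o(Z)\le \frac nr$.
\end{thm}

Let $r$ go to infinity. With $n=p+1$ we see that McKernan's conjecture fails for terminal varieties of dimension $4p+1$. With $n=1$ it fails for conic bundles of dimension $p+1$, in particular for $3$-folds in char $2$.

The examples are constructed in Section \ref{s-Mfs}. The closest earlier result is due to Tanaka \cite{T}, who found klt Mori fibre spaces with non-klt base in char $2$ and $3$. Theorem \ref{t-base} shows that the conjecture cannot be repaired, for any $p$, by assuming that the base is klt and that the general fibres are smooth.\\

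{\textbf{\sffamily{Precise inversion of adjunction.}}}
Let $(X,S)$ be an lc pair with $S$ a prime divisor, and let $S^\nu$ be the normalization of $S$. Shokurov and Koll\'ar conjectured that the minimal log discrepancy of $(X,S)$ at a point of $S$ can be computed on $S^\nu$ with its different \cite[Chapter 17]{K+}. In characteristic $0$ this holds for local complete intersections \cite{EMY,EM}, and for klt Cartier divisors on quotient singularities \cite{NS}. Nakamura and Shibata \cite{NS2} gave a counterexample in which $S$ is not klt. In char $p$ the conjecture is false already in the plt case.

\begin{thm}\label{t-pia}
Let $N\ge p^2+p$. There exist a $\Q$-factorial plt pair $(X,S)$ of dimension $N+1$, where $S$ is a prime Cartier divisor, and a closed point $o\in S$ such that

$(i)$ $X$ and $S$ are smooth at every point of $S\setminus\{o\}$,

$(ii)$ $S^\nu\to S$ is a homeomorphism, and an isomorphism if $p=2$,

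$(iii)$ $S^\nu$ is terminal and $K_{S^\nu}=(K_X+S)|_{S^\nu}$, and

$(iv)$ we have
$$
\mld_o(X,S)\le \frac{N-p^2+p}{p}<\frac{2(N-p^2+1)}{p}\le \mld_o(S^\nu).
$$
\end{thm}

The difference between the two minimal log discrepancies thus tends to infinity with $N$. The examples are constructed in Section \ref{s-pia}.\\

{\textbf{\sffamily{Quotients by vector fields.}}}
Both families are built from quotients by $p$-closed vector fields. Such quotients are a well-known source of examples. Their canonical divisors were computed in \cite{RS,E}, and their singularities were studied by Posva \cite{P1,P2}. The discrepancy formula of Section \ref{s-quot} has two terms that have no counterpart for tame quotients. One is a loss caused by the zeros of the vector field, and it gives Theorem \ref{t-base}. The other is an inseparable ramification index, and it gives Theorem \ref{t-pia}. Resolution of singularities is not used.\\

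{\textbf{\sffamily{What is not proved.}}}
These results fall short of the central problems beyond \cite{BW}: we prove nothing about the existence of minimal models, or about abundance, in higher dimension. The examples do not contradict boundedness of $\epsilon$-lc Fano varieties, boundedness of fibre multiplicities in codimension one, or inversion of adjunction for the plt property. Their dimension grows with $p$.

\section{Preliminaries}

Varieties are irreducible and quasi-projective over $k$.

\subsection{Discrepancies}
Let $X$ be normal and let $B$ be a $\Q$-divisor such that $K_X+B$ is $\Q$-Cartier. A \emph{divisor over} $X$ is a prime divisor $E$ on a normal variety with a birational morphism to $X$. We write $a(E,X,B)$ for its log discrepancy and omit $B$ when $B=0$. For a closed point $o$, the number $\mld_o(X,B)$ is the infimum of $a(E,X,B)$ over the divisors with centre $o$.

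We call $X$ \emph{klt} if $a(E,X)>0$ for all $E$, \emph{$\epsilon$-lc} if $a(E,X)\ge\epsilon$ for all $E$, and \emph{terminal} if $a(E,X)>1$ for all exceptional $E$. For a prime divisor $S$, the pair $(X,S)$ is \emph{plt} if $a(E,X,S)>0$ for all $E\ne S$.

Suppose $W\to X$ is a finite surjective morphism of normal varieties. A divisor $F$ over $W$ \emph{lies above} $E$ if $\ord_F$ restricts to a multiple of $\ord_E$. This multiple is the \emph{ramification index}. Every $F$ lies above a unique $E$, and every $E$ has some $F$ above it.

\subsection{Mori fibre spaces}
A projective morphism $f\colon X\to Z$ of normal varieties is a \emph{Mori fibre space} if $X$ is klt, $f_*\mathcal O_X=\mathcal O_Z$, $\dim Z<\dim X$, $\rho(X/Z)=1$, and $-K_X$ is ample over $Z$.

\begin{lem}\label{l-jac}
Let $W$ be smooth of dimension $m$, let $F$ be a divisor over $W$, and put $v=\ord_F$. Let $z_1,\dots,z_m$ be \'etale coordinates near the generic point of the centre of $F$. Suppose $g_1,\dots,g_m\in k(W)$ satisfy
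$$
dg_1\wedge\dots\wedge dg_m=J\,dz_1\wedge\dots\wedge dz_m\neq 0 .
$$
Then $a(F,W)+v(J)\ge\sum v(g_i)$. In particular $a(F,W)\ge \sum v(z_i)$.
\end{lem}
\begin{proof}
Let $s$ be a local equation of $F$. At the generic point of $F$, each $dg_i/g_i$ is the sum of a regular form and a constant multiple of $ds/s$. So the product of these forms has at most a simple pole along $F$. Its order along $F$ is $a(F,W)-1+v(J)-\sum v(g_i)$.
\end{proof}

We also use the toric fact that the exceptional divisor of a weighted blowup of $\A^m$ has log discrepancy equal to the sum of the weights.

\section{Quotients by vector fields}\label{s-quot}

\subsection{The quotient and its canonical divisor}\label{ss-quot}
Let $W$ be smooth. A nonzero vector field $\xi$ on $W$ is \emph{$p$-closed} if $\xi^p=h\xi$ for some $h\in k(W)$. The quotient $W/\xi$ is the topological space of $W$ with structure sheaf $\ker(\xi\colon\mathcal O_W\to\mathcal O_W)$. We recall the following from \cite{RS,E}.

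\begin{enumerate}
\item The variety $W/\xi$ is normal, and $\pi\colon W\to W/\xi$ is a finite homeomorphism of degree $p$.
\item If $z$ is a regular function and $\xi(z)$ is a unit, then $W/\xi$ is smooth and $1,z,\dots,z^{p-1}$ is a basis of $\mathcal O_W$ over $\mathcal O_{W/\xi}$.
\item There is a $k(W)$-linear isomorphism $\iota$ from the rational sections of $\pi^*\omega_{W/\xi}$ to those of $\omega_W$ with the following property. If $W_1$ is any smooth variety birational to $W$, and $\xi=g\xi_1$ with $g\in k(W)$ and $\xi_1$ a nowhere vanishing vector field on $W_1$, then
$$
\iota(\pi^*\omega_{W_1/\xi_1})=g^{p-1}\omega_{W_1}.
$$
\end{enumerate}
Statement (3) is the canonical isomorphism $\pi^*\omega_{W_1/\mathcal F}\simeq\omega_{W_1}\otimes\mathcal F^{\otimes(1-p)}$ for a regular foliation $\mathcal F$ of rank one, with $\mathcal F$ trivialized at the generic point by $\xi$.

The quotient is $\Q$-factorial, since the $p$-th power of a local equation of a divisor on $W$ is killed by $\xi$. If the zeros of $\xi$ have codimension at least two, then (3) gives $K_W=\pi^*K_{W/\xi}$.

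For a divisor $F$ over $W$ with $v=\ord_F$, define
$$
\lambda(F,\xi)=\min\{v(\xi g)-v(g)\mid g\in k(W)^*\}.
$$
The next formula is essentially known (cf. \cite{P1}). We prove it in the form in which it will be applied.

\begin{prop}\label{p-formula}
Assume that $\xi$ is $p$-closed and that its zeros have codimension at least two. Let $F$ lie above the divisor $E'$ over $W/\xi$, with ramification index $e$. Then $e\in\{1,p\}$ and
$$
e\,a(E',W/\xi)=a(F,W)-(p-1)\lambda(F,\xi).
$$
\end{prop}
\begin{proof}
Let $R$ be the valuation ring of $v=\ord_F$ and let $s$ be a uniformizer. Write $\xi=s^m\xi_1$, where $\xi_1(R)\subseteq R$ but $\xi_1(R)\not\subseteq sR$. Take a local generator of a Cartier multiple of $K_{W/\xi}$ at the centre of $E'$. The corresponding power of $\iota$ sends it to a local generator of the same multiple of $K_W$. Comparing orders along $F$ by means of \ref{ss-quot}(3) gives
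$$
a(F,W)-1=e\,\bigl(a(E',W/\xi)-1\bigr)+(p-1)m .
$$

Suppose $\xi_1(s)\in sR$. Then $\xi_1$ does not decrease valuations, and it induces a nonzero derivation of $R/sR$. Thus $\lambda(F,\xi)=m$. This derivation kills the residue field of $E'$, so the extension of residue fields has degree $p$, and $e=1$.

Suppose instead that $\xi_1(s)$ is a unit. Then $v(\xi_1g)\ge v(g)-1$ for all $g$, with equality when $p\nmid v(g)$. Hence $\lambda(F,\xi)=m-1$. Moreover every nonzero function killed by $\xi$ has valuation divisible by $p$, so $e=p$.

In each case the displayed equality becomes the required formula.
\end{proof}

\begin{prop}\label{p-tame}
In the setting of Proposition \ref{p-formula}, let $r$ be prime to $p$. Assume that $\mu_r$ acts on $W$, freely outside a subset of codimension two, and that it multiplies $\xi$ by a character. Put $X=(W/\xi)/\mu_r$. Then $X$ is $\Q$-factorial and $K_X$ pulls back to $K_W$.

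Let $E'$ lie above the divisor $E$ over $X$, with ramification index $d$. Then

$(i)$ $d\,a(E,X)=a(E',W/\xi)$,

$(ii)$ $ed\,a(E,X)=a(F,W)-(p-1)\lambda(F,\xi)$, and

$(iii)$ $d$ divides $\ord_F(g)$ for every $\mu_r$-invariant $g\in k(W)^*$.
\end{prop}
\begin{proof}
The group preserves $\ker\xi$, so it acts on $W/\xi$. The morphism $W/\xi\to X$ is Galois of degree prime to $p$ and \'etale in codimension one. This gives the first two assertions, and (i) is the tame ramification formula. Part (ii) follows from (i) and Proposition \ref{p-formula}. For (iii), note that $g^p\in k(X)$, so that $ed$ divides $p\ord_F(g)$. Since $d$ divides $r$, it is prime to $p$.
\end{proof}

\section{Mori fibre spaces over klt bases}\label{s-Mfs}

\subsection{Construction}\label{ss-constr}
Fix $n\ge1$ and $r\ge2$ with $p\nmid r$. Choose a positive integer $c$ such that $c\equiv-1\pmod r$ and $p\nmid c$. In particular $c\ge r-1$.

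Let $Y=\A^{p+n-1}$, with coordinates $x_1,\dots,x_{p-1},y_1,\dots,y_n$. Let $P=\PP^{2n-1}$, with homogeneous coordinates $U_1,\dots,U_n,V_1,\dots,V_n$. Consider the vector fields
$$
\eta=\sum_{i=1}^{p-1}x_i^2\frac{\partial}{\partial x_i}+\sum_{j=1}^n y_j^{c+1}\frac{\partial}{\partial y_j}
\quad\mbox{on $Y$},\qquad
\theta=\sum_{j=1}^nU_j\frac{\partial}{\partial V_j}\quad\mbox{on $P$}.
$$
For any positive integer $b$ prime to $p$ we have
$$
\Bigl(z^{b+1}\frac{\partial}{\partial z}\Bigr)^p(z)=\prod_{i=0}^{p-1}(1+ib)\cdot z^{1+pb}=0 .
$$
So the derivation $\eta^p$ kills all the coordinates, and $\eta^p=0$. Similarly $\theta^p=0$. Therefore the vector field $\xi=\eta+\theta$ on $W=Y\times P$ satisfies $\xi^p=0$.

Let $\mu_r$ act with the following weights in $\Z/r$:
$$
\begin{array}{c|cccc}
\mbox{coordinate}&x_i&y_j&U_j&V_j\\ \hline
\mbox{weight}&-1&1&-1&0
\end{array}
$$
Both $\eta$ and $\xi$ lower weights by one. The field $\eta$ vanishes only at the origin, and $\mu_r$ acts freely on $Y\setminus\{0\}$. Since $\dim Y\ge2$, Proposition \ref{p-tame} applies both to $(Y,\eta)$ and to $(W,\xi)$. Put
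$$
Z=(Y/\eta)/\mu_r,\qquad X=(W/\xi)/\mu_r .
$$
Let $f\colon X\to Z$ be induced by the projection $W\to Y$, and let $o\in Z$ be the image of the origin. By \ref{ss-quot}(2), $Z\setminus\{o\}$ is smooth.

\begin{lem}\label{l-fibration}
The morphism $f$ is projective, $f_*\mathcal O_X=\mathcal O_Z$, $\rho(X/Z)=1$, and $-K_X$ is ample over $Z$. Over $Z\setminus\{o\}$ it is smooth, with closed fibres $\PP^{2n-1}$.
\end{lem}
\begin{proof}
The forms $U_j^{pr},V_j^{pr}$ define a finite morphism $W\to Z\times\PP^{2n-1}$ which factors through $X$. So $f$ is projective. Any curve contracted by $f$ is the image of a curve in a fibre of $Y\times P\to Y$, hence $\rho(X/Z)=1$. The pullback of $-K_X$ to $W$ is $-K_W$, hence $-K_X$ is ample over $Z$.

Near any point of $Y\setminus\{0\}$, one of the coordinates $z$ has $\eta(z)$ invertible. By \ref{ss-quot}(2), the powers $1,z,\dots,z^{p-1}$ are then a basis of $\mathcal O_Y$ over $\mathcal O_{Y/\eta}$ and also a basis of $\mathcal O_W$ over $\mathcal O_{W/\xi}$. As $\mu_r$ acts freely there, we get
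$$
X\times_Z(Y\setminus\{0\})\simeq (Y\setminus\{0\})\times P .
$$
The morphism $Y\setminus\{0\}\to Z\setminus\{o\}$ is faithfully flat, so the last assertion follows. In particular the generic fibre of $f$ is geometrically integral. Since $Z$ is normal, $f_*\mathcal O_X=\mathcal O_Z$.
\end{proof}

\begin{prop}\label{p-base}
The variety $Z$ is klt and $\mld_o(Z)\le\frac nr$.
\end{prop}
\begin{proof}
Let $E$ be a divisor over $Z$ with centre $o$. Choose a divisor $F$ over $Y$ above it, put $v=\ord_F$, and let $e,d$ be as in Proposition \ref{p-tame}. As $\eta(x_i)=x_i^2$, we have $\lambda(F,\eta)\le v(x_i)$ for each of the $p-1$ indices $i$. Lemma \ref{l-jac} gives
$$
ed\,a(E,Z)\ge\sum v(x_i)+\sum v(y_j)-(p-1)\lambda(F,\eta)\ge\sum v(y_j)>0 .
$$
So $Z$ is klt.

Now let $F$ be the exceptional divisor of the weighted blowup with $v(x_i)=r-1$ and $v(y_j)=1$. Then $a(F,Y)=(p-1)(r-1)+n$. Since $c\ge r-1$, every nonzero polynomial $g$ satisfies $v(\eta g/g)\ge r-1$. The same then holds for quotients of polynomials, and equality holds for $g=x_1$. Thus $\lambda(F,\eta)=r-1$, and the divisor $E$ below $F$ satisfies
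$$
ed\,a(E,Z)=n .
$$
The weights of the blowup agree modulo $r$ with the weights of the action. So $v$ takes values in $r\Z$ on the $\mu_r$-invariant polynomials, hence on $k(Z)^*$. This means that $r$ divides $ed$. Therefore $a(E,Z)\le n/r$.
\end{proof}

\begin{prop}\label{p-total}
Let $E$ be a divisor over $X$ whose centre lies in $f^{-1}(o)$. Then $a(E,X)\ge\min\{1,\frac np\}$. If $n>p$, then $a(E,X)>1$.
\end{prop}
\begin{proof}
Choose a divisor $F$ over $W$ above $E$, put $v=\ord_F$, and let $E',e,d$ be as in Proposition \ref{p-tame}. The centre $C$ of $F$ on $W$ lies in $\{0\}\times P$.\\

\emph{Case 1: some $V_j$ does not vanish identically on $C$.} We may assume $j=1$. The functions $x_i$, $y_j$ and $u_j=U_j/V_1$ are among the coordinates of the affine chart $V_1\ne0$. As before, $\lambda(F,\xi)\le v(x_i)$ for all $i$. By Proposition \ref{p-tame}(ii) and Lemma \ref{l-jac},
$$
ed\,a(E,X)\ge\sum_{j=1}^n\bigl(v(y_j)+v(u_j)\bigr).
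$$
Each product $y_ju_j$ is $\mu_r$-invariant and vanishes on $C$. So $v(y_ju_j)\ge d$ by Proposition \ref{p-tame}(iii). It follows that $a(E,X)\ge n/e\ge n/p$.\\

\emph{Case 2: all the $V_j$ vanish on $C$.} We may assume that $U_1$ does not vanish identically on $C$, and we work on the chart $U_1\neq0$. The function $w=V_1/U_1$ has weight $1$, and $\xi(w)=1$. So $W/\xi$ is smooth on this chart. For a regular function $g$ put
$$
\tilde g=\sum_{i=0}^{p-1}\frac{(-w)^i}{i!}\,\xi^i(g).
$$
Since $\xi^p=0$, we have $\xi(\tilde g)=0$. Since $\xi$ lowers weights by one, $g\mapsto\tilde g$ preserves weights.

We have $\tilde x_1\equiv x_1$ modulo $x_1^2$ and $\tilde y_j\equiv y_j$ modulo $y_j^2$. Hence $\tilde x_1,\tilde y_1,\dots,\tilde y_n$ vanish on $C$ and have independent differentials along $C$. Their differentials are then independent on $W/\xi$ as well. So these functions are part of a system of \'etale coordinates on $W/\xi$ at the centre of $E'$.

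The product $\tilde x_1\tilde y_1$ belongs to $k(X)$, so its order along $E'$ is a positive multiple of $d$. Proposition \ref{p-tame}(i) and Lemma \ref{l-jac} give
$$
d\,a(E,X)\ge\ord_{E'}(\tilde x_1\tilde y_1)+\sum_{j=2}^n\ord_{E'}(\tilde y_j)\ge d+n-1 .
$$
Thus $a(E,X)\ge1$, and the inequality is strict if $n\ge2$.
\end{proof}

\begin{rem}
The two cases explain why $X$ is so much better than $Z$. On the base, the zero of $\eta$ cancels the contribution of the coordinates $x_i$ of weight $-1$, and only the small contribution of the $y_j$ is left. The group $\mu_r$ has two fixed loci in the fibre $P$. Along $\{U_1=\dots=U_n=0\}$ the normal coordinates have weight $-1$, and they take the place of the $x_i$. Along $\{V_1=\dots=V_n=0\}$ they have weight $1$, but there $\xi$ has no zero, so nothing is cancelled.
\end{rem}

\section{A plt pair with Cartier boundary}\label{s-pia}

\subsection{Construction}\label{ss-constr2}
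We reset the notation. Fix $N\ge p^2+p$ and put
$$
c=p+1,\qquad M=N-(p-1)c=N-p^2+1 .
$$
Let $W=\A^{N+1}$, with coordinates $x_1,\dots,x_N,t$, and let
$$
\xi=t\,\delta+\xi_0,\qquad\mbox{where}\quad
\delta=\sum_{i=1}^N x_i\frac{\partial}{\partial x_i},\quad
\xi_0=\sum_{i=1}^N x_i^{c+1}\frac{\partial}{\partial x_i}.
$$
The functions $q_i=1+tx_i^{-c}$ satisfy $\xi(q_i)=-tq_i$, because $c\equiv1\pmod p$. So the derivation $\xi^p-t^{p-1}\xi$ kills $t,q_1,\dots,q_N$. These form a separating transcendence basis of $k(W)$, hence $\xi^p=t^{p-1}\xi$. The zero locus of $\xi$ is given by the equations $x_i(t+x_i^c)=0$, so it is one-dimensional.

Put $X=W/\xi$. Let $S\subset X$ be the Cartier divisor $t=0$, and let $o$ be the image of the origin. The field $\xi$ restricts to $\xi_0$ on $W_0=\{t=0\}\subset W$. As in \ref{ss-constr} we have $\xi_0^p=0$, and $\xi_0$ vanishes only at the origin.

\begin{lem}\label{l-S}
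The divisor $S$ is prime, and $X$ and $S$ are smooth along $S\setminus\{o\}$. The normalization of $S$ is the homeomorphism $W_0/\xi_0\to S$, and $K_{S^\nu}=(K_X+S)|_{S^\nu}$. If $p=2$, then $S$ is normal.
\end{lem}
\begin{proof}
Along $W_0\setminus\{0\}$ the field $\xi$ has no zero. So $X$ is smooth there, and $W\to X$ is flat of degree $p$. The scheme-theoretic inverse image of $S$ is the smooth variety $W_0$. Hence $S\setminus\{o\}$ is smooth and $S$ is prime. The finite homeomorphism $W_0\to S$ has degree $p$ and factors through $W_0/\xi_0$, which is therefore the normalization. The adjunction formula holds outside $o$, and $o$ has codimension at least two in $S$.

Let $p=2$, so that $c=3$. It is enough to lift each homogeneous $g\in k[x_1,\dots,x_N]$ with $\xi_0g=0$ to a polynomial killed by $\xi$. If $\deg g$ is even, then $\xi g=0$ already. Suppose $\deg g$ is odd. The differential module $(k[x_1,\dots,x_N],\xi_0)$ is the tensor product of the modules $(k[x_i],x_i^4\partial/\partial x_i)$, and the cohomology of the $i$-th factor has basis $1,x_i^2$. By the K\"unneth formula there is no cohomology in odd degree. So $g=\xi_0h$ with $h$ homogeneous of even degree, and $\xi(g+th)=tg+tg=0$.
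\end{proof}

\begin{prop}\label{p-pair}
The pair $(X,S)$ is plt and $\mld_o(X,S)\le \frac{N-p^2+p}{p}$.
\end{prop}
\begin{proof}
Let $E\ne S$ be a divisor over $X$ and let $F$ be the divisor over $W$ above it. Put $v=\ord_F$ and
$$
\alpha=a(F,W,W_0)=a(F,W)-v(t).
$$
We have $\alpha>0$, because $W$ and $W_0$ are smooth and $F\ne W_0$. By Proposition \ref{p-formula},
$$
e\,a(E,X,S)=\alpha-(p-1)\lambda(F,\xi).
$$

Apply Lemma \ref{l-jac} first to the coordinates, and then to the functions $t+x_1^c,\dots,t+x_N^c,t$. This gives
$$
\alpha\ge\sum v(x_i)\qquad\mbox{and}\qquad
\alpha+(c-1)\sum v(x_i)\ge\sum v(t+x_i^c).
$$
Since $\xi(x_i)/x_i=t+x_i^c$, we deduce that $c\alpha\ge N\lambda(F,\xi)$. Therefore
$$
e\,a(E,X,S)\ge\alpha-\frac{(p-1)c}{N}\alpha=\frac MN\alpha>0 ,
$$
and $(X,S)$ is plt.

Now let $F$ be the exceptional divisor of the weighted blowup with $v(x_i)=1$ and $v(t)=p$. Then $\alpha=N$. The operator $t\delta$ raises weighted degrees by $p$, and $\xi_0$ raises them by $p+1$. So $\lambda(F,\xi)=p$, the minimum being attained at $x_1$.

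Let $g$ be a nonzero polynomial killed by $\xi$, and let $g_0$ be its weighted homogeneous part of lowest degree $m=v(g)$. The part of $\xi g$ of degree $m+p$ is $t\delta(g_0)$, which equals $mtg_0$ because $t$ has weight $p$. Hence $p$ divides $m$. This shows that $e=p$, and so
$$
a(E,X,S)=\frac{N-(p-1)p}{p}. \qedhere
$$
\end{proof}

The divisor just found has small log discrepancy because it is ramified. Over $S^\nu$, ramification can occur only if the log discrepancy upstairs is about twice as large.

\begin{prop}\label{p-divisor}
We have $\mld_o(S^\nu)\ge\frac{2M}{p}$.
\end{prop}
\begin{proof}
Let $E$ be a divisor over $S^\nu=W_0/\xi_0$ with centre $o$. Let $F$ be the divisor over $W_0$ above it, and let $e$ be the ramification index. Put $v=\ord_F$ and $m=\min v(x_i)\ge1$. We may assume $m=v(x_1)$. Since $\xi_0(x_1)/x_1=x_1^c$, we have $\lambda(F,\xi_0)\le cm$. Proposition \ref{p-formula} and Lemma \ref{l-jac} give
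$$
e\,a(E,S^\nu)\ge a(F,W_0)-(p-1)cm\ge Mm .
$$
This proves the claim if $e=1$ or if $m\ge2$.

Assume then that $e=p$ and $m=1$. Let $j\ge2$ be an index with $v(x_j)=1$. The function
$$
x_1^{-c}-x_j^{-c}=\frac{x_j^c-x_1^c}{x_1^cx_j^c}
$$
is killed by $\xi_0$, so its valuation is divisible by $p$. In particular its valuation is not $-c$, and therefore $v(x_j^c-x_1^c)>c$. Hence $v(x_j-\zeta x_1)\ge2$ for some $c$-th root of unity $\zeta$.

Replace each such $x_j$ by the corresponding $x_j-\zeta x_1$. We obtain linear coordinates on $W_0$ of which one has valuation $1$ and the others have valuation at least $2$. By Lemma \ref{l-jac}, $a(F,W_0)\ge2N-1$. Thus
$$
p\,a(E,S^\nu)\ge 2N-1-(p-1)c=2N-p^2\ge 2M . \qedhere
$$
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{t-base}]
Take $f\colon X\to Z$ as in \ref{ss-constr}. Part (i) follows from the construction and Proposition \ref{p-tame}. Parts (ii) and (v) follow from \ref{ss-constr} and Proposition \ref{p-base}, and (iii) is in Lemma \ref{l-fibration}. By (ii) and (iii), $X$ is smooth outside $f^{-1}(o)$, so Proposition \ref{p-total} gives (iv). In particular $X$ is klt, and Lemma \ref{l-fibration} shows that $f$ is a Mori fibre space.
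\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pia}]
Take $(X,S)$ and $o$ as in \ref{ss-constr2}. The variety $X$ is $\Q$-factorial by \ref{ss-quot}, and the pair is plt by Proposition \ref{p-pair}. Lemma \ref{l-S} gives (i), (ii) and the adjunction formula in (iii). Since $S^\nu$ is smooth outside $o$ and $M\ge p+1$, Proposition \ref{p-divisor} shows that $S^\nu$ is terminal. The outer inequalities in (iv) are Propositions \ref{p-pair} and \ref{p-divisor}. The middle one is equivalent to $N>p^2+p-2$, which holds by assumption.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V. Alexeev, A. Borisov, \emph{On the log discrepancies in toric Mori contractions.} Proc. Amer. Math. Soc. 142 (2014).

\bibitem{BWX} F. Bernasconi, J. Witaszek, Z. Xu, \emph{Abundance for threefolds in characteristic $p>42$.} arXiv:2610.10439.

\bibitem{B-flips} C. Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$.} Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

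\bibitem{B-base} C. Birkar, \emph{Singularities on the base of a Fano type fibration.} J. Reine Angew. Math. 715 (2016).

\bibitem{B-beyond} C. Birkar, \emph{Singularities on Fano fibrations and beyond.} arXiv:2305.18770.

\bibitem{BW} C. Birkar, J. Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$.} Adv. Math. 313 (2017).

\bibitem{EM} L. Ein, M. Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties.} Amer. J. Math. 126 (2004).

\bibitem{EMY} L. Ein, M. Musta\c t\u a, T. Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction.} Invent. Math. 153 (2003).

\bibitem{E} T. Ekedahl, \emph{Foliations and inseparable morphisms.} Proc. Sympos. Pure Math. 46, Part 2 (1987).

\bibitem{HX} C. D. Hacon, C. Xu, \emph{On the three dimensional minimal model program in positive characteristic.} J. Amer. Math. Soc. 28 (2015).

\bibitem{J} X. Jiang, \emph{Boundedness and Kawamata-Viehweg vanishing for threefolds of Fano type in large characteristics.} arXiv:2611.32354.

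\bibitem{K+} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds.} Ast\'erisque 211 (1992).

\bibitem{NS} Y. Nakamura, K. Shibata, \emph{Inversion of adjunction for quotient singularities.} Algebr. Geom. 9 (2022).

\bibitem{NS2} Y. Nakamura, K. Shibata, \emph{A counterexample to the PIA conjecture for minimal log discrepancies.} Preprint (2024).

\bibitem{OA} OpenAI, \emph{Log abundance in numerical dimension one for threefolds in positive characteristic.} Preprint (2026), github.com/openai/math.

\bibitem{P1} Q. Posva, \emph{On the singularities of quotients by 1-foliations.} Preprint (2023).

\bibitem{P2} Q. Posva, \emph{Pathological MMP singularities as $\alpha_p$-quotients.} Preprint (2025).

\bibitem{RS} A. N. Rudakov, I. R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces.} Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).

\bibitem{T} H. Tanaka, \emph{Pathologies on Mori fibre spaces in positive characteristic.} Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).

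\end{thebibliography}

\end{document}
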